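# Optimal magnetic-field sensing using exceptional points of arbitrary order and coherent perfect absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity magnonic sensors that combine coherent perfect absorption (CPA) with an exceptional point (EP) detect a field through the position and height of a spectral dip. Here we find the limits of this approach and construct sensors that reach them. In any passive network with magnon damping $\gamma$ and photon loss $\kappa$, a magnon frequency shift $\Delta_B$ raises the minimum output amplitude by at most $|\Delta_B|/[2(\gamma+\kappa)]$. The same constant fixes the smallest detectable field when the probe frequency is not independently known, and a one-port network attains that limit only at an EP of CPA. For every $n\ge3$, we give a reciprocal system of one cavity and $n-1$ equally damped spheres that attains both limits at an EP of order $n$. It also has the largest $n$th-root eigenfrequency shift compatible with them. At the damping rates of the existing third-order sensor, the same three modes give a dip height proportional to $|\Delta_B|$ instead of $|\Delta_B|^{4/3}$, and need 2.56 times fewer photons for equal precision. The saving over cavity-fed sensors grows quadratically with the order.

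## 1. Introduction

At an exceptional point of order $n$ (EP$n$), a perturbation $\epsilon$ shifts the eigenvalues by an amount of order $\epsilon^{1/n}$ [1,2]. Coherent perfect absorption occurs when a zero of the scattering matrix lies at a real frequency [3], and several zeros can merge there into an absorbing EP [4]. In cavity magnonics, an absorbing EP2 was observed in [5] and an EP3 was proposed in [6]. Hu *et al* [7] realized the EP3 with two yttrium iron garnet (YIG) spheres and described its sensitivity by a product $G_{\rm syn}=G_{\rm CPA}G_{\rm EP3}$. Wang *et al* [8] subsequently reported signal-to-noise enhancements in this system. Absorbing EP3s with several drives have also been considered [9].

A large eigenvalue shift does not by itself imply high precision [10,11]. With a known probe frequency, a critically coupled resonator already reaches the limit set by its loss [12]. EPs can help when the decay rates of the resonances are constrained [13]. Under such a constraint, Abdulghani *et al* [14] found the optimal network with uniform loss, which is a resonance EP with nonzero reflection. Wiersig [15] obtained the sharp bound on the spectral response strength of a passive EP. These results do not determine how well a CPA-EP magnetometer can perform, or whether raising its order helps.

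In this work, we answer both questions. Let $h$ be the minimum over frequency of the normalized output amplitude of a sensor tuned to CPA, and let $\delta B_{\min}$ be the smallest field uncertainty when the probe frequency is unknown. Every passive network obeys

$$
h\le\frac{|\Delta_B|}{2(\gamma+\kappa)},\qquad
\delta B_{\min}\ge\frac{\gamma+\kappa}{\gamma_e}\sqrt{\frac{2\bar n+1}{N}},
\tag{1}
$$

where $\Delta_B=\gamma_e\delta B$, $\gamma_e$ is the gyromagnetic ratio, $N$ is the number of coherent probe photons and $\bar n$ is the thermal occupation. The sensor of [7,8] attains neither limit, and feeding a single cavity becomes worse as the order increases. By coupling the port to the spheres as well, we attain both limits at every order, the first to leading order in $\Delta_B$. All results are analytical, and the numbers quoted are evaluations of the formulas.

## 2. Passive cavity magnonic system

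### 2.1. Model and figures of merit

Consider $d$ modes with amplitudes $\mathbf c$. Let $P$ project onto the magnon modes and $Q=I-P$ onto the photon modes. We take $0<\kappa\le\gamma$ and define

$$
\Gamma=\gamma P+\kappa Q,\qquad J=P-Q,\qquad \Lambda=\gamma+\kappa .
$$

The device of [7] has $\gamma/2\pi=3$ MHz and $\kappa/2\pi=2$ MHz. The mean fields obey

$$
\dot{\mathbf c}=-(iH+i\Delta_BP+\Gamma+WW^\dagger)\mathbf c+\sqrt2\,W\mathbf a_{\rm in},\qquad
\mathbf a_{\rm out}=\sqrt2\,W^\dagger\mathbf c-\mathbf a_{\rm in}.
\tag{2}
$$

Here $H$ is any Hermitian matrix of detunings and couplings, and $W$ couples the modes to any number of ports. At a probe detuning $\Omega$ from the working frequency, the scattering matrix is

$$
S=2W^\dagger RW-I,\qquad R=[\,i(H+\Delta_BP-\Omega)+\Gamma+WW^\dagger]^{-1}.
\tag{3}
$$

Since $\Gamma>0$, $R$ is finite for all real $\Omega$. The zeros of $S$ at $\Delta_B=0$ are the eigenvalues of the absorption Hamiltonian

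$$
K=H-i\Gamma+iWW^\dagger .
$$

If $W$ has rank one, as in [7], only one combination of inputs enters, and the system is a one-port with coupling vector $w$. The matrix determinant lemma gives its reflection coefficient,

$$
r=-\frac{\det(\Omega-K-\Delta_BP)}{\det(\Omega-K-\Delta_BP+2iww^\dagger)}.
\tag{4}
$$

For a unit input vector $u$, we use three figures of merit.

(i) The *dip height* is $h(\Delta_B)=\inf_\Omega\|S(\Omega,\Delta_B)u\|$. In the product $G_{\rm CPA}G_{\rm EP3}$ of [7], the eigenfrequency shift cancels. Thus $G_{\rm syn}$ is the change of $h$ in decibels divided by $\Delta_B/2\pi$, and at a given experimental floor it increases with $h$.

(ii) The *response* is the part of the signal that a probe-frequency error cannot imitate,

$$
\chi=\min_{\lambda\in\mathbb R}\|(\partial_BS+\lambda\,\partial_\Omega S)u\|,
\tag{5}
$$

evaluated at $\Omega=\Delta_B=0$, with $\partial_B\equiv\partial/\partial\Delta_B$. At a one-port absorbing EP, $\partial_\Omega r=0$, so $\chi=|\partial_Br|$.

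(iii) The *shift coefficient* $C$ is defined when $d=n$ and $K$ has an EP$n$ at zero, that is, $K^n=0\ne K^{n-1}$. The adjugate of $-K$ is then $K^{n-1}$, so

$$
\det(\Omega-K-\Delta_BP)=\Omega^n-Ce^{i\beta}\Delta_B+O(|\Omega\Delta_B|+\Delta_B^2),\qquad
Ce^{i\beta}\equiv{\rm tr}(K^{n-1}P),
\tag{6}
$$

with $C\ge0$. The eigenvalues shift by $(C|\Delta_B|)^{1/n}$ to leading order. The factor $G_{\rm EP3}$ of [7] corresponds to $C=g^2=4\gamma^2/3$.

### 2.2. A single-cavity system with an exceptional point of arbitrary order

Fix $n\ge3$, a real phase $\alpha$ and an orthonormal basis $e_1,\dots,e_n$. Choose the cavity mode $q$ and the port vector $w$ as

$$
q=\frac{e^{-i\alpha/2}e_1+e^{i\alpha/2}e_n}{\sqrt2},\qquad
w=\sqrt{\frac\Lambda2}\,(e_1+e_n)+\sqrt\gamma\sum_{j=2}^{n-1}e_j .
\tag{7}
$$

Thus $Q=qq^\dagger$, and the other $n-1$ modes are magnons. The Hermitian matrix $X=ww^\dagger-\Gamma$ has zero diagonal. Following the triangular construction for open systems [16], we set

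$$
H_{jk}=i\,{\rm sgn}(k-j)\,X_{jk}.
\tag{8}
$$

This $H$ is Hermitian, and $K=H+iX$ is strictly upper triangular with entries $2iX_{jk}$. On the superdiagonal, $X_{12}=X_{n-1,n}=\sqrt{\gamma\Lambda/2}$ and all other entries of $X$ equal $\gamma$. None vanishes, so $K$ has an EP$n$ at zero.

For any strictly upper triangular $K$,

$$
{\rm tr}(K^{n-1}P)=P_{n1}\prod_{j=1}^{n-1}K_{j,j+1}.
\tag{9}
$$

Here $P_{n1}=-e^{i\alpha}/2$, which gives

$$
C=\frac\Lambda2(2\gamma)^{n-2},\qquad \beta=\alpha+\frac{(n+1)\pi}{2}.
\tag{10}
$$

The phase $\beta$ can therefore be chosen freely.

Appendix A shows that, in the basis of physical modes, all parameters are real and the spheres have no coherent coupling to one another. The device consists of one cavity, $n-1$ detuned spheres coupled to it, and one line coupled to these elements at a common electrical position. It needs neither gain nor a nonreciprocal element.

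## 3. Results and discussions

### 3.1. Largest response, and the need for both CPA and an EP

*Every network of the form (2) has $\chi\le1/(2\Lambda)$. A one-port network attains this value only at an EP of CPA.*

For unit vectors $u$ and $v$, define the internal fields $\psi=\sqrt2RWu$ and $\phi=\sqrt2R^\dagger Wv$. Differentiating equation (3) gives

$$
v^\dagger\partial_BS\,u=-i\phi^\dagger P\psi,\qquad v^\dagger\partial_\Omega S\,u=i\phi^\dagger\psi .
\tag{11}
$$

The real part of $\psi^\dagger R^{-1}\psi=\sqrt2\psi^\dagger Wu$, and its analogue for $\phi$, give the usual energy balances (cf. [14]),

$$
2\psi^\dagger\Gamma\psi=1-\|Su\|^2,\qquad 2\phi^\dagger\Gamma\phi=1-\|S^\dagger v\|^2 .
\tag{12}
$$

Now take $\lambda_*=\kappa/\Lambda$, for which $P-\lambda_*I=\Gamma J/\Lambda$. Since $J$ is unitary and commutes with $\Gamma$, the Cauchy–Schwarz inequality yields

$$
|v^\dagger(\partial_BS+\lambda_*\partial_\Omega S)u|
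=\frac{|\phi^\dagger\Gamma J\psi|}{\Lambda}
\le\frac{\sqrt{(\phi^\dagger\Gamma\phi)(\psi^\dagger\Gamma\psi)}}{\Lambda}
\le\frac1{2\Lambda}.
\tag{13}
$$

This proves $\chi\le1/(2\Lambda)$. Equation (13) holds at every $(\Omega,\Delta_B)$, so it can be integrated along lines of slope $\mathrm d\Omega/\mathrm d\Delta_B=\lambda_*$. Hence

$$
|h(\Delta_B)-h(0)|\le\frac{|\Delta_B|}{2\Lambda},
\tag{14}
$$

which gives the first limit in equation (1).

Suppose next that $\chi=1/(2\Lambda)$. Then $\lambda_*$ is a minimizer in equation (5). Choose $v$ to be the normalized vector $(\partial_BS+\lambda_*\partial_\Omega S)u$. Equality in (13) forces

$$
Su=0,\qquad S^\dagger v=0,\qquad \phi=-iJ\psi .
$$

The condition $Su=0$ means $u=\sqrt2W^\dagger\psi$, and hence $iK\psi=(R^{-1}-2WW^\dagger)\psi=0$. Similarly, $K^\dagger\phi=0$. Stationarity in $\lambda$ requires $0={\rm Re}\,(v^\dagger\partial_\Omega S\,u)=-\psi^\dagger J\psi$. Therefore

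$$
K\psi=0,\qquad K^\dagger J\psi=0,\qquad \psi^\dagger J\psi=0 .
\tag{15}
$$

A left and a right null vector of $K$ are orthogonal, so zero is a multiple eigenvalue. Any null vector $x\neq0$ of $K$ satisfies $\|W^\dagger x\|^2=x^\dagger\Gamma x>0$. For one port, the null space is thus one-dimensional, and the degeneracy is an EP.

Physically, CPA makes every probe photon interact with the sensor. The EP divides the stored energy equally between the magnons and the photons that serve as their frequency reference.

*The system of section 2.2 attains the bound for every $n$ and $\alpha$.* Indeed, $r=\partial_\Omega r=0$ by equation (4). With $u=v=1$, the conditions $K\psi=K^\dagger\phi=0$ and $\sqrt2w^\dagger\psi=\sqrt2w^\dagger\phi=1$ give $\psi=e_1/\sqrt\Lambda$ and $\phi=e_n/\sqrt\Lambda$. Thus

$$
\chi=\frac{|P_{n1}|}{\Lambda}=\frac1{2\Lambda}.
\tag{16}
$$

### 3.2. Largest eigenfrequency shift

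*For any $n$-mode network with an absorbing EP$n$ and any number of ports, $C\le(2\gamma)^{n-1}/2$. If in addition $n\ge3$ and $\chi=1/(2\Lambda)$, then*

$$
C\le\frac\Lambda2(2\gamma)^{n-2}.
\tag{17}
$$

(i) The first bound adapts the argument of [15] from resonances to zeros. Choose a Schur basis $e_1,\dots,e_n$ in which $K$ is strictly upper triangular, and write

$$
K-K^\dagger=2i(M-\gamma I),\qquad M=WW^\dagger+(\gamma-\kappa)Q\ge0 .
\tag{18}
$$

Then $M_{jj}=\gamma$ and $|K_{j,j+1}|=2|M_{j,j+1}|\le2\gamma$. Also, $|P_{n1}|=|J_{n1}|/2\le1/2$. Equation (9) gives the bound.

(ii) Let $\chi=1/(2\Lambda)$. The null spaces of $K$ and $K^\dagger$ are spanned by $e_1$ and $e_n$, so equation (15) gives $Je_1\propto e_n$. Therefore $Q=(I-J)/2$ preserves the span of $e_1$ and $e_n$, and

$$
Q_{11}=Q_{nn}=\tfrac12,\qquad Q_{12}=Q_{n-1,n}=0 .
$$

It follows that $(WW^\dagger)_{11}=\Lambda/2$, while $(WW^\dagger)_{22}\le M_{22}=\gamma$. Hence

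$$
|K_{12}|=2|(WW^\dagger)_{12}|\le\sqrt{2\gamma\Lambda},
$$

and the same bound holds for $|K_{n-1,n}|$. The other $n-3$ factors in equation (9) are at most $2\gamma$, which proves (17).

By equation (10), the system of section 2.2 attains (17). Its coefficient is within a factor $2\gamma/\Lambda<2$ of the unconditional bound, and equals that bound when $\kappa=\gamma$.

### 3.3. Position and height of the spectral dip

Consider any one-port with $d=n$, an absorbing EP$n$ and $C>0$. The unperturbed reflection vanishes only at $\Omega=0$ and tends to unit modulus at infinity. Since $r(0,\Delta_B)=O(\Delta_B)$, the minimum of $|r|$ lies at $|\Omega|=O(|\Delta_B|^{1/n})$. The denominator of equation (4) has modulus $C/\chi$ at the origin, so in this range

$$
|r|=\frac\chi C\,\big|\Omega^n-Ce^{i\beta}\Delta_B\big|+O(|\Delta_B|^{1+1/n}).
\tag{19}
$$

For odd $n$, or for $\Delta_B\cos\beta\ge0$, the dip position $\Delta_\omega$ and the dip height are therefore

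$$
\Delta_\omega^{\,n}=C\Delta_B\cos\beta+o(\Delta_B),\qquad
h=\chi|\Delta_B\sin\beta|+O(|\Delta_B|^{1+1/n}).
\tag{20}
$$

The two readouts are quadratures of one signal. To leading order they satisfy

$$
\left(\frac{\Delta_\omega^{\,n}}{C}\right)^2+\left(\frac h\chi\right)^2=\Delta_B^2 .
\tag{21}
$$

In the system of section 2.2, $\alpha$ sets how the signal is shared between them. For $\beta=\pi/2$, the height is $|\Delta_B|/(2\Lambda)$ to leading order, which saturates equation (14) at every $n$.

### 3.4. Comparison with cavity-fed sensors

Call a sensor *cavity-fed* if it has one photon mode and the ports couple only to that mode, as in [5–8]. Appendix B shows that an absorbing EP of order $n\ge2$ in such a sensor has

$$
\chi\le\frac1{2[\kappa+(n-1)\gamma]},
\tag{22}
$$

however many spheres are used. With exactly $n-1$ spheres, equality holds and $C=(2\gamma)^{n-1}/n$.

A cavity-fed EP2 thus has the optimal response, but each further order lowers it. The present system removes this penalty. At equal order, it multiplies $\chi$ by $[\kappa+(n-1)\gamma]/\Lambda$ and $C$ by $n\Lambda/(4\gamma)$. The second factor exceeds one for all $n\ge4$, and for $n=3$ when $\kappa>\gamma/3$. Table 1 gives examples.

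**Table 1.** Sensors with one cavity and $n-1$ spheres, for $\gamma=3$ and $\kappa=2$ in units of $2\pi\times1$ MHz. The cavity-fed EP3 is the device of [7,8].

| $n$ | $1/(2\chi)$, cavity-fed | $1/(2\chi)$, this work | $C$, cavity-fed | $C$, this work | Photon saving |
|---|---|---|---|---|---|
| 3 | 8 | 5 | 12 | 15 | 2.56 |
| 4 | 11 | 5 | 54 | 90 | 4.84 |
| 5 | 14 | 5 | 259.2 | 540 | 7.84 |

The dip height improves in its exponent as well. For the Hamiltonian of [7], with $t=\Omega-\Delta_B$,

$$
\det(\Omega-K-\Delta_BP)=t^3+\Delta_B\left(t^2+2i\gamma t-\tfrac43\gamma^2\right).
\tag{23}
$$

Thus $\beta=0$, and the linear term of $h$ vanishes. The minimum occurs near the zero of the real part of (23), at $t^3\simeq C\Delta_B$, where the imaginary part is $2\gamma t\Delta_B$. Multiplying by $\chi/C$ gives

$$
h_{\text{cavity-fed}}\simeq\frac{\gamma}{2\gamma+\kappa}\left(\frac{3}{4\gamma^2}\right)^{2/3}|\Delta_B|^{4/3}.
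\tag{24}
$$

Our dip height exceeds this by a factor that diverges as $|\Delta_B|^{-1/3}$. At the smallest step used in [7], $\Delta_B/2\pi=0.025$ MHz, the leading-order heights are $-66$ dB for that sensor and $-52$ dB for ours with $\beta=\pi/2$.

Both readouts can also be improved at once. By equation (20), any choice $4\gamma/(3\Lambda)<\cos\beta<1$ gives a larger dip shift than in [7] together with a linear dip height. For the rates above, this range is $0.8<\cos\beta<1$.

### 3.5. Detectable minimum change of the magnetic field

Let a long coherent probe contain $N$ photons, and let all ports and baths have occupation $\bar n$ over the relevant band. The outputs are then displaced thermal states whose covariance is independent of $\Delta_B$ and $\Omega$. For a displacement $\mathbf z(\epsilon)$, the quantum Fisher information is $4\|\partial_\epsilon\mathbf z\|^2/(2\bar n+1)$, and homodyne detection attains it [17].

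The detection is phase-referenced to the source, whose offset $\Omega$ is unknown. An estimator of $\Delta_B$ that is locally unbiased in both parameters is locally unbiased along every line $(\Delta_B,\Omega)=\epsilon(1,\lambda)$. The quantum Cramér–Rao bound on the least informative line gives the standard deviation

$$
\delta B_{\min}=\frac1{2\gamma_e\chi}\sqrt{\frac{2\bar n+1}{N}} .
\tag{25}
$$

Homodyne detection along the minimizing vector in equation (5) attains this value, because that quadrature is insensitive to $\Omega$ at first order.

Equation (13) now gives the second limit in equation (1). It holds for any pulse shape, since (13) applies at every frequency. Appendix C shows that, at $\bar n=0$, it also holds for squeezed and entangled probes. By equation (16), *the system of section 2.2 reaches this limit at every order*.

For a probe energy $E=1$ mJ at $T=300$ K, we have $(2\bar n+1)/N\simeq2k_BT/E$. With $\gamma_e/2\pi=28$ GHz/T, equation (25) gives $0.51$ pT for our sensor and $0.82$ pT for the cavity-fed EP3. This comparison is unchanged if the probe frequency is known, since $\chi=|\partial_Br|$ for both.

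The benefit of a high order is tolerance to probe-frequency errors. By equations (4) and (6), a small offset $\Omega$ produces the same output magnitude as a field

$$
\delta B_{\rm false}\simeq\frac{|\Omega|^n}{\gamma_eC}.
\tag{26}
$$

For $\Omega/2\pi=0.1$ MHz, this is $3.0$ nT for the existing EP3 and $0.66$ pT for our EP5. By equation (17), no $n$-mode sensor with an absorbing EP$n$ and optimal response has a smaller coefficient in (26).

We do not improve on the figure $4.2\times10^{-21}$ T quoted in [7], which was obtained from a nominal analyzer resolution without a noise model. Even with a known probe frequency, equations (11) and (12) give $\|\partial_BS\|\le1/(2\gamma)$. Reaching that figure would then require more than $10^{32}$ coherent photons. Our comparisons are made at equal probe energy and equal intrinsic losses.

The results concern static fields and passive linear Markovian systems, and do not cover gain or magnon nonlinearity. As in [7,8], the cavity is the frequency reference, so its drift is indistinguishable from a field change and must be controlled separately.

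## 4. Conclusions

We have derived sharp limits on the dip height and the detectable field of passive cavity magnonic sensors with an unknown probe frequency, and shown that a one-port sensor needs both CPA and an EP to reach the optimal response. Cavity-fed sensors lose response as the order grows. An explicit reciprocal system with one cavity and $n-1$ spheres keeps the optimal response at every order $n\ge3$ and has the largest eigenfrequency shift compatible with it. Its third-order version uses the same three modes as the existing experiment, with retuned parameters and a port that also couples to the spheres.

## Appendix A. Reciprocal realization

Let $\mathcal T$ be the antiunitary map with $\mathcal Te_j=e_{j'}$, where $j'=n+1-j$. Then $\mathcal T^2=I$, and equation (7) gives $\mathcal Tq=q$ and $\mathcal Tw=w$. Thus $\mathcal T$ commutes with $P$ and $X$, so $X_{j'k'}=X_{jk}^*$. Equation (8) gives $H_{j'k'}=H_{jk}^*$, so $\mathcal T$ also commutes with $H$.

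The vectors fixed by $\mathcal T$ form a real Euclidean space of dimension $n$, on which $H$ is real symmetric. As a basis, take $q$ and an orthonormal eigenbasis of $PHP$ on its orthogonal complement. In this basis, $H$ and $w$ are real, $\Gamma$ is diagonal, and the magnon block of $H$ is diagonal. This is the realization stated in section 2.2.

For $n=3$, put $c=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$. In the basis $q$, $i(e^{-i\alpha/2}e_1-e^{i\alpha/2}e_3)/\sqrt2$, $e_2$, we obtain

$$
H=\begin{pmatrix}
-\Lambda sc&\gamma c^2-\kappa s^2&-\sqrt{\gamma\Lambda}\,s\\
\gamma c^2-\kappa s^2&\Lambda sc&\sqrt{\gamma\Lambda}\,c\\
-\sqrt{\gamma\Lambda}\,s&\sqrt{\gamma\Lambda}\,c&0
\end{pmatrix},\qquad
w=\begin{pmatrix}\sqrt\Lambda\,c\\ \sqrt\Lambda\,s\\ \sqrt\gamma\end{pmatrix}.
\tag{A.1}
$$

For $\alpha=\beta=\pi/2$ and the rates of [7], diagonalizing the lower $2\times2$ block gives the following parameters, in units of $2\pi\times1$ MHz and with all $w_j>0$.

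| Mode | Detuning | Coupling to cavity | Port rate $w_j^2$ |
|---|---|---|---|
| Cavity | $-2.50$ | – | $2.50$ |
| Sphere 1 | $4.26$ | $-1.06$ | $5.14$ |
| Sphere 2 | $-1.76$ | $-2.57$ | $0.36$ |

## Appendix B. Limits of cavity-fed sensors

Let $Q=qq^\dagger$ and $WW^\dagger=\kappa_eqq^\dagger$, with $d\ge n$ modes. In equation (18), $M=\mu qq^\dagger$, where $\mu=\kappa_e+\gamma-\kappa$. Choose a Schur basis with the $n$ zero eigenvalues of $K$ first. Then $\mu|q_j|^2=\gamma$ for $j\le n$. Summing gives $\mu\ge n\gamma$, that is,

$$
\kappa_e\ge\kappa+(n-1)\gamma ,
$$

with equality when $d=n$.

CPA gives $|q^\dagger\psi|=|q^\dagger\phi|=(2\kappa_e)^{-1/2}$, and $\partial_\Omega r=0$ gives $\phi^\dagger\psi=0$. Therefore

$$
\chi=|\phi^\dagger P\psi|=|\phi^\dagger Q\psi|=\frac1{2\kappa_e},
$$

which proves equation (22).

When $d=n$, every $|q_j|^2$ equals $1/n$. Hence $|K_{j,j+1}|=2\gamma$ and $|P_{n1}|=1/n$, and equation (9) gives $C=(2\gamma)^{n-1}/n$.

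## Appendix C. Arbitrary probe states

We use the purification method of [18], which was applied to networks with uniform loss in [14]. The baths are in vacuum. The probe is any state with mean photon number $N$, possibly entangled with an ancilla, and is independent of $\Delta_B$ and $\Omega$ in the frame of the source. We may take the probe and ancilla to be jointly pure.

Include the baths as channels by setting $L=(W,\ \Gamma^{1/2})$. The full scattering matrix $U=2L^\dagger RL-I$ is unitary at each frequency. Its port columns form the isometry

$$
A=\begin{pmatrix}S\\Z\end{pmatrix},\qquad Z=2\Gamma^{1/2}RW,\qquad \|Z\|\le1 .
$$

Along $(\Delta_B,\Omega)=\epsilon(1,\lambda_*)$, we have $\partial_\epsilon R=-iR\Gamma JR/\Lambda$. Hence

$$
\partial_\epsilon A=-i(U+I)Y,\qquad Y=\frac1{2\Lambda}\begin{pmatrix}0\\JZ\end{pmatrix}.
$$

Applying the unitary $e^{i\epsilon J/(2\Lambda)}$ to the unobserved bath outputs leaves the observed state unchanged. At $\epsilon=0$, it adds $iY$ to the derivative, which becomes $A'=-iUY$. Since $A^\dagger U=(I,\ 0)$,

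$$
A^\dagger A'=0,\qquad \|A'\|\le\frac1{2\Lambda}.
$$

The derivative of the total output state $\Psi$ therefore moves one photon from the range of $A$ into orthogonal modes, which are empty. With $\hat{\mathbf a}(\omega)$ the input annihilation operators,

$$
\|\partial_\epsilon\Psi\|^2=\int\mathrm d\omega\,\langle\hat{\mathbf a}^\dagger A'^\dagger A'\hat{\mathbf a}\rangle\le\frac N{4\Lambda^2}.
$$

The quantum Fisher information of the observed state is at most $4\|\partial_\epsilon\Psi\|^2\le N/\Lambda^2$. This proves the second limit in equation (1) at $\bar n=0$ for every such probe.
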